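# Projective Clustering in Input Sparsity Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the projective clustering problem, the rows of an $n\times d$ matrix $A$ are points, and the task is to choose $k$ flats of dimension $j$ that minimize the sum of squared distances from each point to its nearest flat. For general $k$ and $j$, the known $(1+\epsilon)$-approximation algorithms either take $n^{\mathrm{poly}(kj/\epsilon)}$ time or assume bounded integer coordinates. We give a $(1+\epsilon)$-approximation for arbitrary real inputs in time $O(\mathrm{nnz}(A))+d\cdot\mathrm{poly}(kj/\epsilon)+n\cdot f(k,j,\epsilon)$, where $\mathrm{nnz}(A)$ counts the nonzero entries of $A$ and $f$ is a computable function of tower type. Sketching reduces the number of columns, but the usual way of reducing the number of rows fails, because the problem has no small coresets. We instead solve a bounded number of sampled problems, each of which may misfit a few points, and use a Ramsey argument to merge their solutions into one that has no exceptional points. The method also gives linear time approximation schemes for sums of $p$-th powers of distances in any dimension, and for covering points by $k$ slabs or cylinders in fixed dimension.

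## 1 Introduction

In total least squares, we are given a matrix $A$ whose rows are noisy observations of points on an unknown subspace, and we look for the subspace that requires the smallest correction to the rows. The singular value decomposition solves this problem. Often, however, the observations come from several linear models, and we are not told which model produced which row. We must then choose $k$ flats of dimension $j$, and each row pays its squared distance to the closest one. This is *projective clustering*. It contains principal component analysis ($k=1$) and $k$-means ($j=0$).

Deciding whether points in the plane lie on $k$ lines is NP-hard [MT82], so no multiplicative approximation can run in time polynomial in $k$ unless P = NP. The goal has therefore been an approximation scheme whose running time is linear, or nearly linear, for fixed $k$, $j$ and $\epsilon$. Such schemes are known for $j=0$ [KSS04], for $k=1$ [SV07], and for lines [APV05, FFS06].

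For general $k$ and $j$, earlier results are of three kinds.

- Approximation schemes for arbitrary inputs take $d\cdot n^{\mathrm{poly}(kj/\epsilon)}$ time [HV02, DRVW06].
- Bicriteria algorithms are fast but return more than $k$ flats [FFSS07, FL11].
- If the coordinates are integers of magnitude at most $\Delta$, there are coresets whose size includes a power of $\log\Delta$, with exponent depending on the parameters [EV05, VX12, FSS13, TWZ+22]. In particular, Varadarajan and Xiao [VX12] obtain near-linear time for polynomially bounded integers.

To our knowledge, it has remained open whether arbitrary inputs admit a near-linear time scheme, or even one in which the exponent of $n$ is independent of $k$, $j$ and $\epsilon$. The question already arises for covering points in $\mathbb R^3$ by $k$ slabs, where Har-Peled [Har04] solved the case $k=2$.

For a single subspace, Diao, Song, Woodruff and Yang [DSWY19] reach input sparsity time as follows. They compress the matrix on both sides, using CountSketch and row sampling, until a slow method becomes affordable. They then recover the small matrix of model parameters by a sketched regression, without writing down the corrected data. Projective clustering is a constrained low rank approximation problem, so it is natural to try the same plan. The compression of the columns does carry over [CEM+15].

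The compression of the rows does not. It would normally rest on a coreset, a small weighted subset of the rows that preserves the cost of every solution. No such subset exists even for two planes in $\mathbb R^3$ [Har04]. There are inputs in which each point is the only badly fitted point for some solution, so a solution computed from a sample can be arbitrarily bad on a point that was left out.

### 1.1 Our Contributions

We give a $(1+\epsilon)$-approximation for projective clustering that returns exactly $k$ flats of dimension $j$, makes no assumption on the input, and runs in time
$$O(\mathrm{nnz}(A))+d\cdot\mathrm{poly}(kj/\epsilon)+n\cdot f(k,j,\epsilon).$$
Since $nf\le n\log_2 n+f2^f$, the last term can also be replaced by $n\log_2 n$ plus a function of the parameters. Our main result is Theorem 3.10. Theorem 3.12 treats the other $\ell_p$ objectives, including the $k$-slab problem.

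We follow the plan of [DSWY19] and replace the step that needs a coreset. After sketching the columns, we sample a small power of $n$ rows and solve the sample by enumeration. The resulting solution is nearly optimal apart from a few outliers. We repeat this a bounded number of times, reweighting the rows so that no row is an outlier often.

Every solution in this list may still be bad. The main new step shows that any sufficiently long list of solutions has a *consensus*. This is a sublist together with one new solution that fits every point of space almost as well as any few members of the sublist do. The consensus is computed without looking at the data.

Several supporting ideas come from earlier work. The reweighting is Clarkson's [Cla95], with the large multiplier used in [AKZ19]. Sampling for a cost with outliers removed follows [FL11], and enumerating partitions follows [IKI94]. The dimension reduction for $p\ne2$ is that of [SW18]. Ramsey arguments that extract rapidly converging subsequences appear in [BM14, BLN17]. We prove the form we need directly.

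The function $f$ is a tower of exponentials whose height depends on the parameters. For bounded integer inputs we remove the logarithmic factors of earlier work, but at a much higher cost in $k$, $j$ and $\epsilon$. We leave open whether $f$ can be made singly exponential, and whether the case $p=\infty$ extends to unbounded dimension.

**Notation.** We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, $X^\dagger$ for the pseudoinverse, and $P_X$ for the orthogonal projection onto the column span of $X$. The letter $f$ denotes a computable function of the parameters and may change between occurrences. We count operations on real numbers, including powers, roots and random draws. We assume $0<\epsilon\le1/2$ and set $1/\infty=0$.

## 2 Problem Formulation

A *solution* is a tuple $\mathcal F=(F_1,\dots,F_k)$ of $j$-dimensional affine flats, and $\mathrm{dist}(a,\mathcal F)=\min_c\mathrm{dist}(a,F_c)$. Flats of smaller dimension are also allowed, since enlarging a flat never increases the cost.

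**Definition 2.1 (Exact projective clustering).** For $A\in\mathbb R^{n\times d}$ with rows $a_1,\dots,a_n$, let
$$\mathrm{cost}(A,\mathcal F)=\Big(\sum_{i=1}^n\mathrm{dist}(a_i,\mathcal F)^2\Big)^{1/2},\qquad \mathrm{OPT}(A)=\min_{\mathcal F}\mathrm{cost}(A,\mathcal F).$$

**Definition 2.2 (Approximate projective clustering).** Given $A,k,j$ and $\epsilon$, find $\mathcal F$ with $\mathrm{cost}(A,\mathcal F)\le(1+\epsilon)\mathrm{OPT}(A)$.

Our inner procedure solves the following more general problem.

**Definition 2.3 ($\ell_p$ projective clustering with offsets).** Given points $a_i\in\mathbb R^D$ with $D>j$, offsets $o_i\ge0$, and $p\in[1,\infty]$, let
$$\rho_i(\mathcal F)=\big(o_i^2+\mathrm{dist}(a_i,\mathcal F)^2\big)^{1/2},\qquad \mathrm{OPT}_p=\min_{\mathcal F}\|\rho(\mathcal F)\|_p .$$
In the weighted version, $\rho_i$ is multiplied by a given weight $w_i>0$.

Zero offsets give the usual $\ell_p$ problem. For $p=\infty$ and $j=D-1$, this is covering by $k$ slabs of minimum width.

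Let $K=k(j+1)$. Call $X\in\mathbb R^{n\times K}$ a *design* if, when its columns are split into $k$ blocks of size $j+1$, each row has the form $(1,u)$ in one block and is zero elsewhere. A matrix $V$ with $K$ rows *encodes* $k$ flats: in each block, the first row is a base point and the other $j$ rows are directions. The rows of $XV$ lie on these flats, and every choice of $n$ points on $k$ flats arises in this way. Hence, for every matrix $A$ with $n$ rows,
$$\mathrm{OPT}(A)=\min_{X\text{ design}}\ \min_V\|XV-A\|_F=\min_{X\text{ design}}\|(I-P_X)A\|_F. \tag{1}$$

**Algorithm 1: Fast projective clustering**

**procedure** FastProjectiveClustering$(A,k,j,\epsilon)$

1. Choose a CountSketch matrix $R\in\mathbb R^{d\times D}$ and compute $AR$.
2. Run LowDimension on the rows of $AR$, with zero offsets and $p=2$.
3. Let $X$ be the design that records, for each row of $AR$, its nearest returned flat and its coordinates on that flat.
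4. Choose a CountSketch matrix $S$ and return the flats encoded by $V=(SX)^\dagger SA$.

**procedure** LowDimension$(a,o,p)$

5. Set $W_i=1$ for all $i$. For $t=1,\dots,T$, perform Steps 6–9.
6. Set $\pi_i=W_i/\sum_l W_l$. Draw $s$ independent samples, each of $m$ independent indices from $\pi$. Give each draw of $i$ the weight $(m\pi_i)^{-1/p}$.
7. Solve each sample by Claim 3.2. Let $\mathcal F^t$ be the solution with the least weighted cost on its own sample.
8. Set $\psi_i=\pi_i^{-1/p}\rho_i(\mathcal F^t)$. Let $\tau^*$ be the largest $\tau$ with $\pi\{i:\psi_i\ge\tau\}\ge\eta$, and let $O_t=\{i:\psi_i>\tau^*\}$.
9. Multiply $W_i$ by $\Lambda$ for every $i\in O_t$.
10. Return Consensus$(\mathcal F^1,\dots,\mathcal F^T)$, as given by Lemma 3.6.

**Table 1: Notation in Algorithm 1**

| Symbol | Value | Role |
|---|---|---|
| $D$ | $\Theta(K^2/\epsilon^2)$ in Step 1 | reduced dimension |
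| $N$ | $k(D-j)(j+1)$ | coordinates describing a solution |
| $h$ | $k4^N$ | agreement needed for consensus |
| $g$ | $O(kD^2)$ | exponent in Claim 3.2 |
| $b$ | $4g$ | bound on repetitions as an outlier |
| $r$ | $\lceil(b+h)(1+1/\epsilon)\rceil$ | size of the sublist |
| $T$ | given by Lemma 3.6 | number of rounds |
| $\Lambda,\ \eta$ | $(3n)^{1/b},\ 1/(T\Lambda)$ | multiplier and outlier mass |
| $s$ | $O(\epsilon^{-1}\log(2T))$ | samples per round |
| $m$ | $O\big((\epsilon\eta)^{-2}(kD^2\log(2nk)+\log(2sT))\big)$ | size of a sample |

Only $\Lambda$, $\eta$ and $m$ depend on $n$.

## 3 Fast Projective Clustering Algorithm

We analyze Algorithm 1 one reduction at a time. All proofs are in Appendix C. By (1), the cost of a design is the cost of a projection of rank at most $K$, so the columns can be sketched.

**Claim 3.1 (CountSketch for the columns).** With probability at least $0.99$, every design $X$ with $\|(I-P_X)AR\|_F\le(1+\epsilon)^6\mathrm{OPT}(AR)$ satisfies $\|(I-P_X)A\|_F\le(1+O(\epsilon))\mathrm{OPT}(A)$.

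From here through Claim 3.7, we work with an arbitrary instance of Definition 2.3. On a few points, we can afford an algorithm with a large exponent.

**Claim 3.2 (Solving small instances).** A weighted instance with $m$ points can be solved within a factor $1+\epsilon$ in time $f(k,D,\epsilon)\cdot m^g$, where $g=O(kD^2)$ is an integer.

A solution of a sample need not fit all the points. It does fit them once we discard a set of small probability.

**Claim 3.3 (Sampling with outliers).** In round $t$ we have $\pi(O_t)<\eta$. Conditioned on the earlier rounds, with probability at least $1-1/(100T)$,
$$\big\|(\rho_i(\mathcal F^t))_{i\notin O_t}\big\|_p\le(1+\epsilon)^3\mathrm{OPT}_p. \tag{2}$$

The reweighting keeps the same point from being discarded repeatedly.

**Claim 3.4 (Outliers rarely repeat).** Every index belongs to fewer than $b$ of the sets $O_1,\dots,O_T$.

We must now combine the $T$ solutions. Averaging them would not work, since one enormous outlier cost can dominate an average. Moreover, different solutions may serve the same point with different flats. We need a point in parameter space that is nearly a convex combination of *every* sufficiently large part of a sublist. For points $x_t\in\mathbb R^N$, an index set $J$, and $\sigma\ge1$, define the enlarged hull
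$$H_\sigma(J)=\Big\{\sum_{t\in J}\lambda_tx_t:\ \sum_{t\in J}\lambda_t=1,\ \sum_{t\in J}|\lambda_t|\le\sigma\Big\}.$$

**Lemma 3.5 (A common point of enlarged hulls).** For all integers $N\ge0$ and $r\ge1$, and all $\gamma\in(0,1)$, there is a computable $T_0=T_0(N,r,\gamma)$ with the following property. For any $x_1,\dots,x_{T_0}\in\mathbb R^N$, there are a set $I$ of $r$ indices and a point $z\in\mathbb R^N$ such that
$$z\in H_{(1+2\gamma)^N}(J)\qquad\text{for every }J\subseteq I\text{ with }|J|\ge4^N.$$

The number $T_0$ does not depend on the magnitudes or the spacing of the points. This is why we need no assumption on the input. For flats, the lemma gives the following.

**Lemma 3.6 (Analysis of procedure Consensus).** There is a computable $T=T(k,j,D,\epsilon,r)$ for which the following holds. Given any solutions $\mathcal F^1,\dots,\mathcal F^T$, one can compute a set $I$ of $r$ indices and a solution $\overline{\mathcal F}$ such that, for every $a\in\mathbb R^D$ and every $J\subseteq I$ with $|J|=h$,
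$$\mathrm{dist}(a,\overline{\mathcal F})\le(1+\epsilon)^2\max_{t\in J}\mathrm{dist}(a,\mathcal F^t).$$
The running time depends only on $k,j,D,\epsilon$ and $r$.

Each data point can choose its own set $J$, and can therefore avoid the rounds in which it was an outlier.

**Claim 3.7 (Approximation ratio of LowDimension).** With probability at least $0.99$, we have $\|\rho(\overline{\mathcal F})\|_p\le(1+\epsilon)^6\mathrm{OPT}_p$.

It remains to return to $\mathbb R^d$. As in [DSWY19], we solve for the small matrix $V$ and never form the corrected data $XV$.

**Claim 3.8 (Recovering the flats).** With probability at least $0.99$, the flats returned in Step 4 have cost at most $(1+\epsilon)\|(I-P_X)A\|_F$.

**Lemma 3.9 (Running time analysis).** Procedure LowDimension takes $n\cdot f(k,D,\epsilon)$ time. The other steps of Algorithm 1 take $O(\mathrm{nnz}(A))+(n+d)\,\mathrm{poly}(K/\epsilon)$ time.

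These statements give our main theorem.

**Theorem 3.10 (Main Result).** There are a computable function $f$ and a randomized algorithm that, given any $A\in\mathbb R^{n\times d}$, integers $k\ge1$ and $0\le j<d$, and $\epsilon\in(0,1/2]$, runs in time
$$O(\mathrm{nnz}(A))+d\cdot\mathrm{poly}(k(j+1)/\epsilon)+n\cdot f(k,j,\epsilon)$$
and returns $k$ flats of dimension $j$. With probability at least $9/10$, their cost is at most $(1+\epsilon)\mathrm{OPT}(A)$.

**Remark 3.11.** Running the algorithm $O(\log(1/\delta))$ times and keeping the cheapest solution reduces the failure probability to $\delta$. Each cost evaluation takes $O(K\cdot(\mathrm{nnz}(A)+n)+dK^2)$ time. The same proofs apply when the flats must be linear subspaces: omit the ones in a design and the intercepts $y$ in Appendix B.

We also obtain the other standard objectives. The proof is in Appendix D.

**Theorem 3.12 (Algorithm for $\ell_p$ projective clustering).** For $n$ arbitrary points in $\mathbb R^d$, a $(1+\epsilon)$-approximation to $\ell_p$ projective clustering can be computed with probability at least $9/10$:

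1. in time $n\cdot f(k,d,\epsilon)$, for every $p\in[1,\infty]$;
2. in time $nd\cdot f(k,j,\epsilon,p)$, for every $p\in[1,\infty)$.

## 4 A Toy Example

The following example shows why Lemma 3.5 constructs a new point instead of selecting one from the list. Let $M$ be large, and let $x_t=(M^{-t},M^t)$ for $t=1,\dots,r$, with $r\ge6$.

Every member $x_t$ has three members on one side of it in the list. One coordinate of $x_t$ is at least $M$ times the corresponding coordinate of all three. Expressing $x_t$ through them therefore needs coefficients of total magnitude at least $M$.

The origin, however, is close to the hull of every triple $t_1<t_2<t_3$. With $\alpha=M^{t_1-t_2}$ and $\beta=M^{t_2-t_3}$, we have
$$x_{t_2}-\frac{\alpha(1-\beta^2)}{1-\alpha^2\beta^2}\,x_{t_1}-\frac{\beta(1-\alpha^2)}{1-\alpha^2\beta^2}\,x_{t_3}=0.$$
Both fractions are at most $1/M$. After normalizing the coefficients to sum to one, we get $0\in H_\sigma(\{t_1,t_2,t_3\})$ with $\sigma=(M+2)/(M-2)$.

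# Appendix

## A Sketching Matrices and Other Tools

A CountSketch matrix sends each input coordinate to one uniformly random output coordinate and multiplies it by a random sign. Applying it to a matrix takes time proportional to the number of nonzero entries.

**Theorem A.1 (Projection-cost preservation [CEM+15]).** Let $R$ be a CountSketch matrix with $D$ columns, where $D$ is a sufficiently large constant times $K^2/\epsilon^2$. With probability at least $0.99$, there is $c\ge0$ such that every orthogonal projection $P$ of rank at most $K$ satisfies
$$(1-\epsilon)\|(I-P)A\|_F^2\le\|(I-P)AR\|_F^2+c\le(1+\epsilon)\|(I-P)A\|_F^2.$$

**Theorem A.2 (Multiple regression [CW13]).** Let $X\in\mathbb R^{n\times K}$ and $A\in\mathbb R^{n\times d}$. For a CountSketch matrix $S$ with $\mathrm{poly}(K/\epsilon)$ rows, with probability at least $0.99$,
$$\|X(SX)^\dagger SA-A\|_F\le(1+\epsilon)\|(I-P_X)A\|_F.$$

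**Theorem A.3 (Sign vectors; see [EOS86]).** A collection of $M$ affine functions on $\mathbb R^q$ has at most $(2M+1)^q$ sign vectors in $\{-,0,+\}^M$. They can be listed in time $f(q)\cdot(M+1)^{O(q)}$.

We also use two classical facts. By Ramsey's theorem, for all $q$ and $\ell$ there is a computable $\mathrm{Ram}(q,\ell)$ such that any two-coloring of the $q$-subsets of a set of that size has an $\ell$-subset whose $q$-subsets all have the same color. By the Erdős–Szekeres theorem, any sequence of $L^2$ real numbers has a monotone subsequence of length $L$.

## B Flats as Graphs

Fix a finite set $\mathcal U$ of orthogonal $D\times D$ matrices such that every orthogonal matrix is within operator distance $\epsilon/3$ of a member. A grid construction gives such a set in time depending only on $D$ and $\epsilon$. We call its members *frames*.

In a frame $U$, write $U^\top a=(a',a'')$ with $a'\in\mathbb R^j$ and $a''\in\mathbb R^{D-j}$. A pair $(G,y)\in\mathbb R^{(D-j)\times j}\times\mathbb R^{D-j}$ describes the flat $\{a:a''=Ga'+y\}$. The *residual* of $a$ is
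$$e(a;G,y)=a''-Ga'-y,$$
which is an affine function of $(G,y)$.

**Lemma B.1.**

1. If $(G,y)$ describes $F$ in some frame, then $\mathrm{dist}(a,F)\le\|e(a;G,y)\|$ for every $a$.
2. Every $j$-flat $F$ has a description in some frame of $\mathcal U$ with $\|G\|\le\epsilon$. For this description, $\|e(a;G,y)\|\le(1+\epsilon)\mathrm{dist}(a,F)$ for every $a$.

*Proof.* The point $(a',Ga'+y)$ lies on $F$, which proves the first part.

For the second, complete an orthonormal basis of the directions of $F$ to an orthogonal matrix, and choose $U\in\mathcal U$ within $\epsilon/3$ of it. In this frame, the basis has upper block $I+E_1$ and lower block $E_2$, with $\|E_1\|,\|E_2\|\le\epsilon/3$. Hence $F$ has a description with $G=E_2(I+E_1)^{-1}$, and $\|G\|\le\epsilon$.

Write $e=e(a;G,y)$. We have $\mathrm{dist}(a,F)^2=\min_v(\|v\|^2+\|e-Gv\|^2)$. For the minimizing $v$, the Cauchy–Schwarz inequality gives
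$$\|e\|\le\|e-Gv\|+\epsilon\|v\|\le\sqrt{1+\epsilon^2}\,\mathrm{dist}(a,F).\qquad\square$$

We will also use that $\mathrm{dist}(a,F)^2$ is a quadratic polynomial in $a$. For a fixed point $a$, it is therefore a linear function of the $\binom{D+2}{2}$ coefficients of that polynomial.

## C Omitted Proofs in Section 3

### C.1 Proof of Claim 3.1

Condition on the event of Theorem A.1. Applying it to an optimal design for $A$ and using (1) gives $\mathrm{OPT}(AR)^2+c\le(1+\epsilon)\mathrm{OPT}(A)^2$. For a design $X$ as in the claim,
$$\begin{aligned}(1-\epsilon)\|(I-P_X)A\|_F^2&\le\|(I-P_X)AR\|_F^2+c\\&\le(1+\epsilon)^{12}\big(\mathrm{OPT}(AR)^2+c\big)\\&\le(1+\epsilon)^{13}\mathrm{OPT}(A)^2,\end{aligned}$$
where the second step uses $c\ge0$. $\square$

### C.2 Proof of Claim 3.2

Assign each point to its nearest flat, breaking ties by index. The resulting partition is determined by the signs of $\mathrm{dist}(a_i,F_c)^2-\mathrm{dist}(a_i,F_{c'})^2$ for $c<c'$. These are $m\binom k2$ linear functions of $k\binom{D+2}{2}$ coefficients. By Theorem A.3, we can list $f\cdot m^{O(kD^2)}$ partitions that include the partition of an optimal solution. It suffices to fit one flat to each part of each partition and return the best resulting solution.

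Fix a nonempty part and a frame. As $\xi=(G,y)$ varies, the blocks $w_i\cdot(o_i,e(a_i;G,y))$ form a vector $B\xi-v$, for a fixed matrix $B$ and vector $v$. Let $\|\cdot\|_*$ be the $\ell_p$ norm of the Euclidean norms of the blocks. By Lemma B.1, minimizing $\|B\xi-v\|_*$ in every frame and keeping the best result fits the part within a factor $1+\epsilon$.

To carry out this minimization, note that
$$m^{-1/2}\|\cdot\|\le\|\cdot\|_*\le m^{1/2}\|\cdot\|.$$
Let $\xi_0$ be a least squares solution, with residual norm $\theta=\|B\xi_0-v\|$. If $\theta=0$, we are done. Otherwise let $\xi^*$ be a minimizer for $\|\cdot\|_*$. Its value is at least $\theta/\sqrt m$, and by the Pythagorean theorem,
$$\|B(\xi^*-\xi_0)\|\le\|B\xi^*-v\|\le\sqrt m\,\|B\xi_0-v\|_*\le m\theta.$$

Take an $(\epsilon\theta/m)$-net of the ball of radius $m\theta$ about $B\xi_0$ in the column span of $B$. This span has dimension at most $D^2$, so a grid with $f\cdot m^{2D^2}$ points suffices. Some grid point has value within $\epsilon\theta/\sqrt m$ of the minimum, and thus within a factor $1+\epsilon$ of it. Running the procedure with $\epsilon/3$ in place of $\epsilon$ proves the claim. $\square$

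### C.3 Proof of Claim 3.3

The bound $\pi(O_t)<\eta$ follows from the maximality of $\tau^*$. For (2), fix $\pi$ and consider all sets
$$Q(\mathcal F,\tau)=\{i:\pi_i^{-1/p}\rho_i(\mathcal F)\ge\tau\},\qquad\tau\ge0.$$
An index $i$ belongs to this set exactly when
$$o_i^2+\mathrm{dist}(a_i,F_c)^2-\tau^2\pi_i^{2/p}\ge0\qquad\text{for all }c.$$
These are $nk$ affine functions of $\tau^2$ and the coefficients of the $k$ quadratic polynomials. By Theorem A.3, there are at most $(2nk)^{O(kD^2)}$ distinct sets $Q$.

By Hoeffding's inequality and a union bound, with probability at least $1-1/(200T)$, the empirical distribution $\hat\pi$ of each of the $s$ samples satisfies $|\hat\pi(Q)-\pi(Q)|\le\epsilon\eta/2$ for all these sets. In particular,
$$\pi(Q)\ge\eta\quad\Longrightarrow\quad\pi(Q)\le(1+\epsilon)\hat\pi(Q). \tag{3}$$
This holds for all solutions at once, so it applies to $\mathcal F^t$. Let $\hat\pi$ now refer to the selected sample, and let $v$ be the weighted cost of $\mathcal F^t$ on that sample.

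**The case $p<\infty$.** For a fixed optimal solution, the $p$-th power of its weighted cost on a sample has expectation $\mathrm{OPT}_p^p$. By Markov's inequality, it is at most $(1+\epsilon)\mathrm{OPT}_p^p$ with probability at least $\epsilon/(1+\epsilon)$. So with probability at least $1-1/(200T)$, this happens for one of the $s$ samples. Claim 3.2 and the choice in Step 7 then give $v\le(1+\epsilon)^2\mathrm{OPT}_p$. Moreover,
$$\begin{aligned}\sum_{i\notin O_t}\rho_i(\mathcal F^t)^p&\le\sum_i\pi_i\min(\psi_i,\tau^*)^p\\&=\int_0^{\tau^*}p\tau^{p-1}\,\pi\{\psi\ge\tau\}\,d\tau\\&\le(1+\epsilon)\int_0^\infty p\tau^{p-1}\,\hat\pi\{\psi\ge\tau\}\,d\tau\\&=(1+\epsilon)v^p.\end{aligned}$$
The first step uses $\psi_i\le\tau^*$ outside $O_t$. The third uses (3), which applies because $\pi\{\psi\ge\tau\}\ge\eta$ for $\tau\le\tau^*$. The last uses the sample weights of Step 6. Taking $p$-th roots gives (2).

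**The case $p=\infty$.** The optimum of a sample is at most $\mathrm{OPT}_\infty$, so $v\le(1+\epsilon)\mathrm{OPT}_\infty$. By (3), the selected sample meets $\{\psi\ge\tau^*\}$, so $\tau^*\le v$. Every $i\notin O_t$ has $\rho_i(\mathcal F^t)=\psi_i\le\tau^*$, which gives (2). $\square$

### C.4 Proof of Claim 3.4

Each round multiplies $\sum_iW_i$ by at most $1+\Lambda\eta=1+1/T$. The final sum is therefore less than $3n=\Lambda^b$. An index lying in $b$ of the sets $O_t$ would have weight at least $\Lambda^b$ by itself. $\square$

### C.5 Proof of Lemma 3.5

We use induction on $N$. For $N=0$, take $T_0=r$. For $N\ge1$, set
$$q=4^{N-1},\qquad\sigma=(1+2\gamma)^{N-1},\qquad L=\lceil1/\gamma\rceil+4,$$
and define
$$T_0(N,r,\gamma)=T_0\big(N-1,\ \mathrm{Ram}(4q,\max\{r,L^2q\}),\ \gamma\big).$$
Apply the induction hypothesis to the first $N-1$ coordinates of the points. This gives an index set $I'$ of size $\mathrm{Ram}(4q,\max\{r,L^2q\})$ and a point $z'\in\mathbb R^{N-1}$. It remains to choose the last coordinate.

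**Intervals above $z'$.** For $J\subseteq I'$ with $|J|\ge q$, let
$$Y(J)=\{y\in\mathbb R:(z',y)\in H_\sigma(J)\}.$$
The set $H_\sigma(J)$ is compact and convex, and its projection contains $z'$ by the induction hypothesis. Thus $Y(J)$ is a nonempty compact interval. Let $Y^+(J)$ be this interval extended at each end by $\gamma$ times its length. Both $Y(J)$ and $Y^+(J)$ can only grow when $J$ grows.

A point of $Y^+(J)$ is an affine combination of the endpoints of $Y(J)$, with coefficients of total magnitude at most $1+2\gamma$. Therefore
$$\{z'\}\times Y^+(J)\subseteq H_{(1+2\gamma)\sigma}(J). \tag{4}$$

**A coloring.** Split each $4q$-subset of $I'$ into its $2q$ smallest indices $J_-$ and its $2q$ largest indices $J_+$. Color the subset red if $Y^+(J_-)$ meets $Y^+(J_+)$, and blue otherwise. By Ramsey's theorem, there is $I''\subseteq I'$ of size $\max\{r,L^2q\}$ whose $4q$-subsets all have one color.

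**The color is red.** Take $L^2$ consecutive disjoint blocks of $q$ indices from $I''$, and choose one number from $Y(B)$ for each block $B$. By the Erdős–Szekeres theorem, there are blocks $B_1<\dots<B_L$ whose chosen numbers $u_1,\dots,u_L$ are monotone. Put $\Gamma=|u_L-u_1|$.

Among the $L-3$ gaps $|u_{l+1}-u_l|$ with $2\le l\le L-2$, one has length $\delta\le\Gamma/(L-3)$. Since $L-3\ge1+1/\gamma$, this gap satisfies
$$\delta\le\gamma(\Gamma-\delta)=\gamma|u_l-u_1|+\gamma|u_L-u_{l+1}|.$$
Now $Y(B_1\cup B_l)$ contains $u_1$ and $u_l$, while $Y(B_{l+1}\cup B_L)$ contains $u_{l+1}$ and $u_L$. By the last display, their extensions close the gap. Hence $B_1\cup B_l\cup B_{l+1}\cup B_L$ is red, and so is every $4q$-subset of $I''$.

**A common point.** Let $J$ and $J'$ be any two $4q$-subsets of $I''$, possibly overlapping. Exchanging their names if necessary, assume $\max J_-\le\max J'_-$. Then every index of $J_-$ is smaller than every index of $J'_+$. So $J_-\cup J'_+$ is a red $4q$-subset with these two halves. It follows that $Y^+(J_-)$ meets $Y^+(J'_+)$, and therefore $Y^+(J)$ meets $Y^+(J')$.

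Finitely many pairwise intersecting intervals have a common point $y$. Set $z=(z',y)$, and let $I$ be any $r$-subset of $I''$. By (4), $z\in H_{(1+2\gamma)^N}(J)$ for every $J\subseteq I$ of size $4q=4^N$. The same then holds for every larger $J\subseteq I$. $\square$

### C.6 Proof of Lemma 3.6

Let $\gamma=\epsilon/(4N)$, so that $(1+2\gamma)^N\le1+\epsilon$, and let $T=|\mathcal U|^k\,T_0(N,r,\gamma)$.

**The procedure.** For each flat of each solution, choose a frame as in Lemma B.1(2). At least $T_0$ solutions receive the same ordered tuple of $k$ frames. Encode each of these solutions by
$$x_t=(G_1^t,y_1^t,\dots,G_k^t,y_k^t)\in\mathbb R^N.$$
By Lemma 3.5, there are a set $I$ of size $r$ and a point $z$ that lies in $H_{1+\epsilon}(J)$ for every $4^N$-subset $J$ of $I$. For a given $I$, finding such a $z$ is a linear feasibility problem whose size depends only on the parameters. We try every $I$, solving each problem by Fourier–Motzkin elimination. Let $\overline{\mathcal F}$ be the solution described by $z=(\bar G_1,\bar y_1,\dots,\bar G_k,\bar y_k)$ in the common frames.

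**Correctness.** Fix $a\in\mathbb R^D$ and $J\subseteq I$ with $|J|=k4^N$. For some $c\in[k]$, there is $J'\subseteq J$ of size $4^N$ such that $F_c^t$ is a nearest flat to $a$ in $\mathcal F^t$ for every $t\in J'$. Write $z=\sum_{t\in J'}\lambda_tx_t$, where $\sum_t\lambda_t=1$ and $\sum_t|\lambda_t|\le1+\epsilon$. In the $c$-th frame,
$$\begin{aligned}\mathrm{dist}(a,\overline{\mathcal F})&\le\|e(a;\bar G_c,\bar y_c)\|\\&=\Big\|\sum_{t\in J'}\lambda_t\,e(a;G_c^t,y_c^t)\Big\|\\&\le(1+\epsilon)^2\max_{t\in J'}\mathrm{dist}(a,F_c^t)\\&\le(1+\epsilon)^2\max_{t\in J}\mathrm{dist}(a,\mathcal F^t).\end{aligned}$$
The first step is Lemma B.1(1). The second holds because the residual is affine in the description. The third uses Lemma B.1(2) and the bound on $\lambda$, and the last uses the choice of $c$. $\square$

### C.7 Proof of Claim 3.7

By a union bound, (2) holds in all rounds with probability at least $0.99$. Condition on this event, and let $I$ be the set from Lemma 3.6.

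Fix a point $i$. By Claim 3.4, the set $I_i=\{t\in I:i\notin O_t\}$ has at least $r-b$ elements. Let $\nu_i$ be the $h$-th smallest of the numbers $\rho_i(\mathcal F^t)$ with $t\in I_i$. Apply Lemma 3.6 to the $h$ rounds with the smallest values. The offset $o_i$ is the same in every solution, so
$$\rho_i(\overline{\mathcal F})\le(1+\epsilon)^2\nu_i. \tag{5}$$

For $p=\infty$, (2) gives $\nu_i\le(1+\epsilon)^3\mathrm{OPT}_\infty$, and the claim follows.

For $p<\infty$, at least $r-b-h$ of the values indexed by $I_i$ are at least $\nu_i$. Hence
$$\begin{aligned}\sum_i\nu_i^p&\le\frac1{r-b-h}\sum_{t\in I}\sum_{i\notin O_t}\rho_i(\mathcal F^t)^p\\&\le\frac r{r-b-h}(1+\epsilon)^{3p}\mathrm{OPT}_p^p\\&\le(1+\epsilon)^{3p+1}\mathrm{OPT}_p^p,\end{aligned}$$
where the second step uses (2) and the third uses the value of $r$. Taking $p$-th roots and applying (5) finishes the proof. $\square$

### C.8 Proof of Claim 3.8

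Each row of $XV$ lies on one of the flats encoded by $V$. The cost of these flats is therefore at most $\|XV-A\|_F$. Since $S$ is independent of $X$, Theorem A.2 applies. $\square$

### C.9 Proof of Lemma 3.9

The parameters are fixed in the order $g,b,r,T$, and none of them depends on $n$. From Table 1,
$$m\le f\cdot n^{2/b}\log(2n).$$
Because $b=4g$, each use of Claim 3.2 takes time
$$f\cdot m^g\le f\cdot\sqrt n\,\log^g(2n)\le f\cdot n.$$
There are $sT$ such uses. Drawing a sample takes $O(n+m\log(2n))$ time using prefix sums. Computing all the $\psi_i$ takes $n\cdot\mathrm{poly}(kD)$ time per round, and weighted selection finds $\tau^*$ in $O(n)$ time. The time for Consensus is independent of $n$. This proves the first statement.

Generating $R$ and $S$ and computing $AR$ and $SA$ take $O(\mathrm{nnz}(A))+(n+d)\mathrm{poly}(K/\epsilon)$ time. Forming $X$ and $SX$ takes $n\cdot\mathrm{poly}(K/\epsilon)$ time, and computing $V$ takes $d\cdot\mathrm{poly}(K/\epsilon)$ time. $\square$

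### C.10 Putting it all together

By Claim 3.7, Step 2 finds flats of cost at most $(1+\epsilon)^6\mathrm{OPT}(AR)$. The design $X$ of Step 3 represents the projections of the rows of $AR$ onto these flats, so $\|(I-P_X)AR\|_F$ satisfies the same bound. Claims 3.1 and 3.8 then show that the output has cost at most $(1+O(\epsilon))\mathrm{OPT}(A)$.

The total failure probability is at most $0.03$. Lemma 3.9 gives the running time, and dividing $\epsilon$ by a constant proves Theorem 3.10. $\square$

## D Extension to Other Norms

We prove Theorem 3.12. Part 1 follows from Claim 3.7 and Lemma 3.9, with $D=d$ and zero offsets. For Part 2, we reduce the dimension by the method of [SW18], using the following result.

**Theorem D.1 ([SV07]).** Let $1\le p<\infty$. Given $n$ points in $\mathbb R^d$, one can find a linear subspace of dimension at most $K$ in time $nd\cdot f(K,\gamma,p)$. With probability at least $1/2$, the $\ell_p$ norm of its vector of distances to the points is within a factor $1+\gamma$ of the minimum over all such subspaces.

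We repeat each call and keep the best result, so that all the calls below succeed with probability at least $0.99$.

**Choosing a subspace.** For a linear subspace $E$, let $\Phi(E)=\|(\mathrm{dist}(a_i,E))_i\|_p$, and let $P_E$ be the orthogonal projection onto $E$. Set $\gamma=\epsilon^{p+2}/(4p)$. Let $E_0$ be the output of Theorem D.1. Every solution lies in a linear subspace of dimension at most $K$, so $\Phi(E_0)\le2\,\mathrm{OPT}_p$.

Given $E_t$, apply Theorem D.1 to the residuals $a_i-P_{E_t}a_i$, and let $E_{t+1}$ be the sum of $E_t$ and the returned subspace. Stop at the first $t$ for which
$$\Phi(E_{t+1})\ge\Phi(E_t)-\gamma\Phi(E_0),$$
and put $E=E_t$. Then $t\le1/\gamma$, so $\dim E\le K(1+1/\gamma)$.

Every subspace $E'\supseteq E$ with $\dim E'\le\dim E+K$ satisfies
$$\Phi(E')\ge\frac{\Phi(E_{t+1})}{1+\gamma}\ge\Phi(E)-2\gamma\Phi(E_0).$$
Since $\Phi(E')\le\Phi(E)\le\Phi(E_0)$, it follows that
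$$\Phi(E)^p-\Phi(E')^p\le2p\gamma\,\Phi(E_0)^p. \tag{6}$$

**The subspace contains a good solution.** Let $\mathcal F$ be optimal, and let $E'$ be the span of $E$ and the flats of $\mathcal F$. Put
$$o_i=\mathrm{dist}(a_i,E),\qquad u_i=\|P_{E'}a_i-P_Ea_i\|.$$
Then $\mathrm{dist}(a_i,E')^2=o_i^2-u_i^2$. If $u_i>\epsilon o_i$, we have
$$o_i^p-\mathrm{dist}(a_i,E')^p\ge o_i^p\big(1-\sqrt{1-\epsilon^2}\big)\ge\epsilon^2u_i^p/2.$$
Summing over these indices with (6), and using $u_i\le\epsilon o_i$ for the others, gives
$$\|u\|_p^p\le\epsilon^p\Phi(E)^p+\frac{4p\gamma}{\epsilon^2}\Phi(E_0)^p\le2\epsilon^p\Phi(E_0)^p.$$
Hence $\|u\|_p\le4\epsilon\,\mathrm{OPT}_p$.

Because the flats of $\mathcal F$ lie in $E'$,
$$\mathrm{dist}(a_i,\mathcal F)^2=\mathrm{dist}(a_i,E')^2+\mathrm{dist}(P_{E'}a_i,\mathcal F)^2.$$
Replacing $E'$ by $E$ changes each of the two distances on the right by at most $u_i$. Therefore
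$$\big(o_i^2+\mathrm{dist}(P_Ea_i,\mathcal F)^2\big)^{1/2}\le\mathrm{dist}(a_i,\mathcal F)+2u_i.$$
Projecting the flats onto $E$ does not increase the left side. So the instance with points $P_Ea_i$ and offsets $o_i$ has a solution inside $E$ of cost at most $(1+8\epsilon)\mathrm{OPT}_p$.

**Solving in the subspace.** For flats inside $E$, the cost with offsets equals the original cost. If $\dim E\le j$, we return $k$ copies of a flat containing $E$. Otherwise we run LowDimension in $E$. By Claim 3.7, the output has cost at most $(1+\epsilon)^6(1+8\epsilon)\mathrm{OPT}_p$, with overall probability at least $0.98$. The total time is $nd\cdot f(k,j,\epsilon,p)$. Dividing $\epsilon$ by a constant completes the proof. $\square$
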